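\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\LARGE Explosive Percolation with a Bounded Number of Choices\\ in Random Digraph Processes
\vspace{5mm}

\small
\begin{minipage}{0.8\linewidth}
\textsc{Abstract.}
In an Achlioptas process, a bounded number of uniformly random edges is offered in each step and a rule adds one of them. Riordan and Warnke proved that no rule can make the giant component appear discontinuously. We show that their theorem fails once the edges have directions. We construct a rule with two choices that keeps the digraph acyclic up to a prescribed time and has a strongly connected component of linear size $o(n)$ steps later. With a larger, but still constant, number of choices the transition takes a single step: for every $\gamma>0$ there is a rule under which the first arc that closes a directed cycle creates a strongly connected component with at least $(1-\gamma)n$ vertices. Thus a bounded number of choices among uniformly random arcs can turn a continuous phase transition into a discontinuous one.
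\end{minipage}
\end{center}
\vspace{5mm}

\section{Introduction}

The emergence of the giant component, discovered by Erd\H os and R\'enyi \cite{ER} in 1960, has a counterpart for directed graphs that is due to Karp \cite{Karp} and \L uczak \cite{Luczak}. Let $D_{n,m}$ be a uniformly random digraph with $n$ vertices and $m$ arcs. The \emph{out-set} of a vertex $v$ consists of the vertices that can be reached from $v$ by a directed path, and its \emph{in-set} of those from which $v$ can be reached. The intersection of the two is the \emph{strong component} of $v$. We write $L_1(D)$ for the size of a largest strong component of $D$, and abbreviate `with probability tending to $1$ as $n\to\infty$' by a.a.s.

\begin{theorem}[\cite{Karp,Luczak}]\label{thm:classical}
Let $c>0$ be a constant.
\begin{itemize}
\item If $c<1$, then a.a.s.\ all in-sets and out-sets of $D_{n,\lceil cn\rceil}$ have size $O(\ln n)$.
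\item If $c>1$, then a.a.s.\ $L_1(D_{n,\lceil cn\rceil})=(\theta^2+o(1))n$, where $\theta$ is the positive solution of $1-\theta=e^{-c\theta}$.
\end{itemize}
\end{theorem}

So if random arcs are inserted one at a time, a giant strong component appears after about $n$ steps. As in the undirected case the transition is continuous, since $\theta\to0$ as $c\downarrow1$.

In an \emph{Achlioptas process}, $r$ random edges are offered in each step and a rule decides which of them is inserted. Such rules can move the transition \cite{BF,SW}. Achlioptas, D'Souza and Spencer \cite{ADS} conjectured, on the basis of simulations, that they can also change its order: with two choices the largest component should jump from size $o(n)$ to linear size within $o(n)$ steps. This behavior became known as \emph{explosive percolation}; see \cite{survey} for a survey. Riordan and Warnke \cite{RWscience,RW} disproved the conjecture in great generality. For every fixed $r$ and every rule, even one that depends on $n$ and on the whole history, a.a.s.\ no such jump occurs.

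Jumps are possible in other settings. Panagiotou, Sp\"ohel, Steger and Thomas \cite{PSST} proved that the transition is discontinuous if one endpoint of each new edge is drawn from the $\beta n$ vertices in the smallest components, where $\beta<1$. A number of choices that grows with $n$ also suffices \cite{RWscience}. On low-dimensional lattices, Cho, Hwang, Herrmann and Kahng \cite{CHHK} found by simulations and scaling arguments that boundedly many choices can delay a spanning cluster until it appears abruptly. None of these processes makes a bounded choice among uniformly random pairs of vertices.

Directed Achlioptas processes were first studied by Squires, Sytwu, Alcala, Antonsen, Ott and Girvan \cite{Squires}. Their simulations of a directed product rule indicate a continuous transition that is less abrupt than in the undirected case. Waagen, D'Souza and Lu \cite{WDL} observed a seemingly discontinuous transition, at very high density, in a different model in which arcs follow a ranking of the vertices. To our knowledge it has remained open whether the theorem of Riordan and Warnke holds for digraphs.

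\section{Our Results}

We show that it does not. The proof in \cite{RW} rests on the following observation. If a constant fraction of the vertices lie in large components, then in a constant fraction of the steps all offered edges join two such components, and the rule has to merge them. In a digraph, however, a constant fraction of the vertices can have large out-sets that consist almost entirely of the same few vertices. Arcs leaving these few vertices are rare, so a rule can nearly always refuse them. They are nevertheless offered often enough for the rule to pick out the ones it wants. We use this to build a `powder keg', in the sense of Friedman and Landsberg \cite{FL}, that stays intact until the rule sets it off.

The \emph{directed Achlioptas process with $r$ choices} starts with the empty digraph $D(0)$ on $[n]=\{1,\dots,n\}$. In step $T\ge1$, a list of $r$ arcs is drawn independently and uniformly from $[n]^2$. We call these arcs the \emph{offers}. A rule, which may use $n$ and the history of the process, adds exactly one of them to $D(T-1)$ to form $D(T)$. A loop counts as a cycle, and adding an arc that is already present has no effect.

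Our main result is that two choices suffice for explosive percolation.

\begin{theorem}[Main Result]\label{thm:two}
There is a $t_0>1$ such that for every $1<t<t_0$ there are a $\delta>0$ and a rule with two choices for which a.a.s.
\begin{itemize}
\item[(i)] $D(\lfloor tn\rfloor)$ is acyclic, and all its in-sets and out-sets have size $n^{o(1)}$, and
\item[(ii)] $L_1\big(D(\lfloor tn\rfloor+\lceil n/(\ln n)^{1/7}\rceil)\big)\ge\delta n$.
\end{itemize}
\end{theorem}

Hence the largest strong component, the largest in-set and the largest out-set all jump at the same time. A stricter notion of discontinuity, studied by Nagler, Levina and Timme \cite{NLT}, asks for a jump caused by a single edge. With more choices we achieve this too, and the jump can cover almost all vertices.

\begin{theorem}\label{thm:single}
For every $\gamma>0$ there are a constant $r$ and a rule with $r$ choices such that a.a.s.\ there is a step $T\le4n$ for which
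\begin{itemize}
\item[(i)] $D(T-1)$ is acyclic, and
\item[(ii)] $L_1(D(T))\ge(1-\gamma)n$.
\end{itemize}
\end{theorem}

Both rules are constructed for this purpose and use the history of the process. The theorems say nothing about the directed product rule of \cite{Squires}, although most steps of our rules follow a weighted version of it. We control these steps through a weighted susceptibility, following the use of the susceptibility by Spencer and Wormald \cite{SW}. The last part of the proof of Theorem~\ref{thm:two} is a sprinkling argument, as in \cite{ER,PSST}.

\section{Proof of the Main Results}

We write $v\to u$ if the current digraph contains a directed path from $v$ to $u$; in particular $v\to v$. The in-set and out-set of $v$ are $\In(v)$ and $\Out(v)$, their sizes are $I(v)$ and $O(v)$, and
$$\chi:=\frac1n\,|\{(v,u):v\to u\}| .$$
All new pairs $v\to u$ created by an arc $(x,y)$ lie in $\In(x)\times\Out(y)$. We call $(x,y)$ \emph{closing} if $y\to x$. There are $\chi n$ closing arcs, and only they can create a cycle.

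A \emph{funnel} is a pair $(B,S)$ of disjoint vertex sets, its \emph{bowl} and its \emph{stem}, such that $v\to u$ for all $v\in B$ and $u\in S$. Funnels are \emph{disjoint} if no two of them share a vertex. We will find many funnels just below the critical time and then combine them repeatedly, so that the bowls keep a linear total size while the stems become large and their union becomes small.

Throughout, $\ell$ is a sufficiently large even constant, $\eps:=1/\ell$ and $\Lambda:=\ln^2\ell$, and $n$ is large in terms of $\ell$. The letters $c,C$ denote positive absolute constants. We need several lemmas; the first one holds for every rule.

\begin{lemma}\label{lem:small}
For any rule with two choices, a.a.s.\ all in-sets and out-sets have size $n^{o(1)}$ at all steps $T\le2n$ at which $\chi\le(\ln n)^{2/3}$.
\end{lemma}

\begin{proof}
Fix $j\ge2$ and let $Z:=\sum_vO(v)^j$. The arc $(x,y)$ increases $Z$ by at most
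$$2^j\sum_{v\in\In(x)}\big(O(v)^{j-1}O(y)+O(y)^j\big),$$
and it is added with probability at most $2/n^2$. Summing over $x$ and $y$ bounds the expected increase by $2^{j+2}\chi Z/n$. If we stop once $\chi>(\ln n)^{2/3}$, the final value of $Z$ therefore has expectation $n^{1+o(1)}$. So a.a.s.\ all out-sets have size at most $n^{2/j}$ until then. The same holds for in-sets, and $j$ was arbitrary.
\end{proof}

Both rules begin in the same way. In the first $\lfloor(1-\eps)n\rfloor$ steps they take the first offer unless it is closing, in which case they take the second.

\begin{lemma}\label{lem:start}
There is an absolute constant $c_0>0$ such that after these steps a.a.s.\ the digraph is acyclic, satisfies
$$\chi\le3\ell\qquad\text{and}\qquad\frac1n\sum_u\min\{\sqrt{I(u)},\ell\}\le C\ln\ell,$$
and contains $c_0\eps^3n$ disjoint funnels whose bowls and stems have size $\ell^2$.
\end{lemma}

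\begin{proof}
Let $H$ consist of all first offers, and let $\lambda:=1-\eps$. By the standard branching process approximation (see \cite{Karp}), a.a.s.\ all in-sets and out-sets of $H$ have size $O(\ln n)$ and $\chi(H)=(1+o(1))\ell$. Moreover, for fixed $j$ the proportion of vertices with an in-set of size $j$ converges in probability to
\begin{equation}\label{eq:borel}
\frac{e^{-\lambda j}(\lambda j)^{j-1}}{j!}=\Theta\big(j^{-3/2}(\lambda e^{1-\lambda})^j\big).
\end{equation}
Since $\lambda e^{1-\lambda}\le1$, both inequalities hold for $H$.

As long as $\chi\le3\ell$, an offer is closing with probability at most $3\ell/n$. So until this bound fails, a.a.s.\ at most $\ln n$ second offers are taken, and none of them is closing. Adding $\ln n$ arcs to $H$ changes only $O(\ln^2n)$ in-sets, and these still have size $O(\ln^2n)$. Hence the bound on $\chi$ does not fail, and the second inequality carries over as well.

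It remains to find $2c_0\eps^3n$ funnels in vertex-disjoint subgraphs of $H$, as at most $\ln n$ of them can lose an arc. A.a.s.\ $H$ contains a digraph in which each arc is present independently with probability $(1-2\eps)/n$. We explore the latter by forward and backward searches. To process a vertex, we test the arcs to (respectively from) exactly $\lceil(1-\eps)n\rceil$ unused vertices, and we mark every vertex found as used. Each vertex is processed at most once in each direction, so no arc is tested twice. While fewer than $\eps n-1$ vertices are used, the searches are thus independent Galton--Watson trees with a binomial offspring distribution of mean $\nu\in[1-3\eps,1-2\eps]$. Such a tree has expected size at most $\ell/2$. Let $\pi$ be the probability that it has at least $\ell^2$ vertices. Markov's inequality gives $\pi\le\eps$. Summing \eqref{eq:borel}, with $\nu$ in place of $\lambda$, over $\ell^2\le j\le2\ell^2$ gives $\pi\ge c\eps$.

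A \emph{trial} starts with a forward search from an unused vertex. Let $Y$ count the vertices in generation $\ell$ whose subtree has at least $\ell^2$ vertices. Then $c\pi\le\E[Y]=\nu^\ell\pi\le\eps$. The size of generation $\ell$ has second factorial moment at most $\ell$, so $\E[Y(Y-1)]\le\pi^2\ell\le\pi$. By the second moment method, $c\eps\le\Pr[Y>0]\le\eps$.

If $Y>0$, we pick one such vertex $z$ and run a backward search from each of its $\ell$ ancestors. With probability $1-(1-\pi)^\ell\ge c$ one of these searches yields a tree with at least $\ell^2$ vertices. This tree and the subtree of $z$ then contain the bowl and the stem of a funnel.

So a trial succeeds with probability at least $c\eps$, and it uses at most $\ell/2+\eps\ell^2/2=\ell$ vertices in expectation, with variance bounded in $n$. By Chebyshev's inequality, $\lfloor\eps^2n/2\rfloor$ trials a.a.s.\ use at most $2\eps n/3$ vertices and yield $c\eps^3n$ funnels.
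\end{proof}

From now on the rule maintains two \emph{weight} functions $p,q:[n]\to[1,\infty)$. Large values of $p$ and $q$ mark vertices that should not receive outgoing and incoming arcs, respectively. We treat both theorems at once by means of a parameter $d$. For Theorem~\ref{thm:two} we put $d:=2$, and both offers are called \emph{default offers}. For Theorem~\ref{thm:single} we put $d:=3$, and the default offers are the last $40$ offers. Define
\begin{gather*}
I_q(u):=\sum_{v\in\In(u)}\frac1{q(v)},\qquad O_p(v):=\sum_{u\in\Out(v)}\frac1{p(u)},\qquad
\mu_p:=\frac1n\sum_up(u)^{1/(d-1)},\\
\Phi:=\frac1n\sum_u\frac{I_q(u)}{p(u)}=\frac1n\sum_v\frac{O_p(v)}{q(v)},\qquad
\Xi:=\frac1n\sum_uI_q(u)=\frac1n\sum_v\frac{O(v)}{q(v)},
\end{gather*}
and define $\mu_q$ like $\mu_p$. An arc $(x,y)$ is \emph{forbidden} if it is closing or if
$$\max\{p(x),\,I_q(x),\,q(y),\,O_p(y)\}>n^{1/10}.$$
The \emph{default choice} is the first default offer that minimizes $p(x)q(y)$ among those that are not forbidden. If all are forbidden, it is arbitrary. Note that $\Phi$ and the default choice are unaffected if we reverse all arcs and exchange $p$ and $q$.

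Several estimates below hold as long as certain bounds are satisfied, and are then used to verify these same bounds. In such arguments we stop the process at the first step in which one of the bounds fails or a forbidden arc is added by default. The estimates apply to the stopped process and show that a.a.s.\ no such step occurs.

\begin{lemma}\label{lem:default}
Let $A\ge1$ be a constant. Consider $O(n)$ steps during which $\mu_p,\mu_q\le A$ and $\Phi=O(1)$. If $d=2$, assume also that they are among the first $2n$ steps and that all weights are at most $(\ln n)^{1/4}$. Then a.a.s.\ the default choice is never forbidden. In each step, an arc $(x,y)$ that is not forbidden is the default choice with probability at most
\begin{equation}\label{eq:rate}
\frac{CA^4}{n^2\,p(x)q(y)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the proportion of forbidden arcs and $h\in\{2,40\}$ the number of default offers. We claim that $f^h=o(1/n)$, which gives the first assertion.

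If $d=2$, then $\chi\le\Phi\sqrt{\ln n}$. By Lemma~\ref{lem:small} we may assume that only closing arcs are forbidden, so $f=\chi/n$. If $d=3$, then at most $An^{29/30}$ vertices have $p(x)>n^{1/15}$, and at most $\Phi n^{29/30}$ of the others have $I_q(x)>n^{1/10}$. The same holds for $q$ and $O_p$. At most $\Phi n^{6/5}$ closing arcs have $p(x),q(y)\le n^{1/10}$. Hence $f=O(n^{-1/30})$, and the claim follows.

Now let $(x,y)$ be an arc that is not forbidden, and let $w:=p(x)q(y)\le n^{1/5}$. By Markov's inequality, a random arc $(x',y')$ has $p(x')q(y')\ge w$ with probability at most $g:=\min\{1,A^2w^{-1/(d-1)}\}$. So $(x,y)$ is the default choice with probability at most $hn^{-2}(g+f)^{h-1}$. Since $g^{h-1}\le g^{d-1}\le A^4/w$ and $f^{h-1}\le n^{-1/2}\le1/w$, this proves \eqref{eq:rate}.
\end{proof}

An arc $(x,y)$ increases $n\Phi$ by at most $I_q(x)O_p(y)$ and $n\Xi$ by at most $I_q(x)O(y)$. Summing against \eqref{eq:rate}, we see that in one step the expected increases due to the default choice are at most
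\begin{equation}\label{eq:drift}
CA^4\Phi^2\ \text{ for } n\Phi\qquad\text{and}\qquad CA^4\Phi\,\Xi\ \text{ for } n\Xi .
\end{equation}
If $p\le p^*$ throughout, the actual increases are at most $n^{1/5}$ and $n^{1/5}p^*$. By the Azuma--Hoeffding inequality, with probability $1-e^{-n^c}$ their totals over $n$ or fewer steps exceed the sums of the conditional expectations by at most
\begin{equation}\label{eq:azuma}
n^{3/4}\ \text{ for } n\Phi\qquad\text{and}\qquad n^{3/4}p^*\ \text{ for } n\Xi .
\end{equation}

We next fix the parameters of the stages in which funnels are combined. Let
$$m_0:=2^{30},\qquad N_0:=\lceil\Lambda^{-10}\eps^3n\rceil,\qquad b_0:=s_0:=\ell^2/2,\qquad R_0:=\Lambda^6,$$
and for $i\ge0$ let
\begin{gather*}
m_i:=\min\{2^im_0,\lfloor N_i^{1/10}\rfloor\},\qquad K_i:=m_i^d,\qquad M_i:=m_i^5,\qquad J_i:=\Big\lfloor\frac{N_i}{M_i+K_i+1}\Big\rfloor,\\
N_{i+1}:=\lceil(1-3/m_i)J_i\rceil,\qquad b_{i+1}:=(1-1/m_i)M_ib_i,\qquad s_{i+1}:=(1-1/m_i)K_is_i,\\
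R_{i+1}:=5R_i,\qquad \rho_i:=N_ib_is_i/n,\qquad \kappa_i:=K_iN_iR_is_i(R_ib_i)^{1/d}/n .
\end{gather*}
The recursion ends at the index $k$. For $d=2$ this is the first index with $s_k\ge(\ln n)^{1/6}$, and for $d=3$ the first with $N_k<m_0^{10}$.

For $i<k$ we have $m_i\ge m_0$ and $m_{i+1}\le2m_i$. The sequence $2^im_0$ doubles and $\lfloor N_i^{1/10}\rfloor$ at least halves in each stage, so $\sum_{i<k}1/m_i\le4/m_0$. Since $N_{i+1}b_{i+1}\ge(1-5/m_i)N_ib_i$, it follows that
\begin{equation}\label{eq:mass}
N_ib_i\ge N_0b_0/2\ge\eps^2n,\qquad s_i\ge b_i^{d/5}/2,\qquad \rho_{i+1}\ge K_i\rho_i/2 .
\end{equation}
We have $\rho_0\ge\ell\Lambda^{-10}/4$, so by induction
\begin{equation}\label{eq:room}
\rho_i^{1/2}\ge\Lambda^6m_i^{20}R_i^2 .
\end{equation}
Also $K_iM_i^{1/d-1}\le m_i^{-1/3}$, whence
\begin{equation}\label{eq:kappa}
\kappa_0\le C/\Lambda\qquad\text{and}\qquad\kappa_{i+1}\le8\cdot5^{3/2}m_i^{-1/3}\kappa_i\le\kappa_i/2 .
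\end{equation}
Each stage either divides $N_i$ by at least $2^{5i}$ or reduces it to at most $32\sqrt{N_i}$. Thus $k=O(\sqrt{\ln n})$ and $m_i,R_i=n^{o(1)}$. If $d=2$, then $k=O(\sqrt{\ln\ln n})$ and $m_i,R_i=(\ln n)^{o(1)}$, and \eqref{eq:mass} gives $R_kb_k\le\sqrt{\ln n}$. For $i<k$ put $p_i^*:=\max\{\ell,(R_{i+1}b_{i+1})^{(d-1)/d}\}$. From \eqref{eq:mass} and $b_i\le n$ we get
\begin{equation}\label{eq:pstar}
p_i^*\le n^{1/10}\rho_i,\qquad\text{and}\qquad p_i^*\le(\ln n)^{1/4}\ \text{ if } d=2 .
\end{equation}

Let $Q\ge1$ be a constant. A \emph{system of level $i$} is a family of $N_i$ disjoint funnels with bowls of size $b_i$ and stems of size $s_i$ such that
\begin{itemize}
\item[(S1)] all bowl vertices $v$ satisfy $q(v)\le Q$ and $O(v)\le R_is_i$, and all stem vertices $u$ satisfy $I_q(u)\le R_ib_i/Q$,
\item[(S2)] at most $m_i^{-16}\rho_in$ pairs $v\to u$ lead from the bowl of one funnel to the stem of another, and
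\item[(S3)] $Q\,\Xi\le R_i^2\rho_i$.
\end{itemize}
The following lemma is the core of the proof.

\begin{lemma}\label{lem:stage}
Let $i<k$, and suppose that we are given a system of level $i$ and that $p\le p_i^*$. There is a strategy for the next $\lceil n\rho_i^{-1/2}\rceil$ steps with the following properties.
\begin{itemize}
\item[(i)] Each step adds either the default choice or a special arc, called a \emph{link}, that is not closing.
\item[(ii)] The weight $q$ is unchanged, and $p$ is increased at no more than $5K_iN_iR_is_i$ vertices, never above $p_i^*$. The links and the changes of $p$ increase each of $\mu_p$ and $\Phi$ by at most $6\kappa_i$.
\item[(iii)] As long as Lemma~\ref{lem:default} applies with $A=\Lambda$ and $\Phi\le\Lambda$, the strategy fails to produce a system of level $i+1$ only with probability $e^{-n^c}$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$, mark the parameters of level $i+1$ with a prime, and write $\sigma:=Rs$ and $\tau:=Rb/Q$ for the bounds in (S1). Note that $Q N\sigma\tau=R^2\rho n$ and $J\ge N/(2m^5)$.

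\emph{The strategy.} Declare $J$ of the funnels to be \emph{leaders}, $MJ$ to be \emph{followers} and $KJ$ to be \emph{helpers}, and discard the rest. A link from a funnel $F$ to a funnel $G$ will be an arc from the stem of $F$ to the bowl of $G$. We aim to give each leader $M$ links from followers and $K$ links to helpers, using each follower and each helper only once. Write $F\preceq G$ if $F=G$ or a chain of links leads from $F$ to $G$.

During the stage some vertices of the funnels are \emph{retired}, and the others are \emph{live}. A pair $v\to u$ of live vertices is \emph{stray} if $v$ is in the bowl of $F$, $u$ is in the stem of $G$, and $F\not\preceq G$. Before every step and after the last one we retire, one at a time,
\begin{itemize}
\item[(a)] bowl vertices $v$ for which the default arcs of this stage have increased $O(v)$ by more than $\sigma$, and stem vertices $u$ for which they have increased $I_q(u)$ by more than $\tau$, and
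\item[(b)] bowl vertices in more than $m^{-8}s$ stray pairs, and stem vertices in more than $m^{-8}b$ stray pairs.
\end{itemize}
An arc $(x,y)$ from a live stem vertex to a live bowl vertex is \emph{wanted} if it is not closing and leads either from an unlinked follower to a leader with fewer than $M$ followers, or from a leader with fewer than $K$ helpers to an unlinked helper. If the first offer is not wanted, we take the default choice. If it is a wanted arc $(x,y)$, we
\begin{itemize}
\item[(c)] retire all $v$ for which $v\to x$ is stray and all $u$ for which $y\to u$ is stray,
\end{itemize}
then raise $p$ on $\Out(y)$ to $I_q(x)^{(d-1)/d}$ wherever it is smaller, and add $(x,y)$ as a link.

\emph{Sizes and costs.} Consider a link from $F$ to $G$. By (c), it changes the out-set of a bowl vertex that stays live only if the funnel $F'$ of this vertex satisfies $F'\preceq F$. Likewise it changes the in-set of a stem vertex that stays live only if its funnel $G'$ satisfies $G\preceq G'$. In particular, links never create stray pairs. Together with (S1) and (a), this gives the following bounds for live vertices. The first row is derived from right to left and the second from left to right.
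\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 & \text{follower} & \text{leader} & \text{helper}\\ \hline
O(v)\text{ in the bowl} & 4(K+1)\sigma & 2(K+1)\sigma & 2\sigma\\
I_q(u)\text{ in the stem} & 2\tau & 2(M+1)\tau & 4(M+1)\tau
\end{array}
\end{equation}
For example, the out-set of a follower's bowl vertex gains at most $\sigma$ vertices from default arcs, $2(K+1)\sigma$ from the link of its own funnel, and $2\sigma$ from each of the $K$ links of its leader.

A link $(x,y)$ changes $p$ at no more than $O(y)$ vertices. Together with this change it increases each of $n\mu_p$ and $n\Phi$ by at most $O(y)I_q(x)^{1/d}$. There are at most $MJ$ links from followers and $KJ$ from leaders, and $(M+1)J\le N$. By \eqref{eq:table}, the total increase is thus at most $(4K+2)N\sigma(2\tau)^{1/d}\le6\kappa n$. The other claims of (ii) follow from \eqref{eq:table} in the same way. Similarly, the links increase $n\Xi$ by at most $(8K+4)N\sigma\tau$.

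Let $\Delta$ be the increase of $n\Xi$ due to default arcs in this stage. We claim that
\begin{equation}\label{eq:Delta}
Q\Delta\le m^{-16}\rho n .
\end{equation}
As long as this holds, (S3) and the bound for the links give
\begin{equation}\label{eq:Xi}
Q\,\Xi\le9KR^2\rho .
\end{equation}
Then \eqref{eq:drift}, \eqref{eq:azuma} and \eqref{eq:pstar} show that with probability $1-e^{-n^c}$
$$Q\Delta\le C\Lambda^5KR^2\rho^{1/2}n+Qn^{17/20}\rho .$$
By \eqref{eq:room} and $m=n^{o(1)}$, this is less than $m^{-16}\rho n$, which proves the claim.

\emph{Few vertices are retired.} Since $q\le Q$ on the bowls, default arcs create at most $Q\Delta$ pairs $v\to u$ with $v$ in a bowl. As $\rho n=Nbs$, rule (a) therefore retires at most an $m^{-16}$ fraction of the $Nb$ bowl vertices, and by \eqref{eq:Delta} the same holds for the $Ns$ stem vertices. By (S2), at most $2m^{-16}Nbs$ pairs are ever stray, so (b) retires at most a $2m^{-8}$ fraction of each kind. There are fewer than $N$ links, so by (b), rule (c) retires at most an $m^{-8}$ fraction of each kind.

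Call a funnel \emph{damaged} if more than a $1/m$ fraction of its bowl or of its stem is retired. The number of damaged funnels is at most $8m^{-7}N\le J/(2m)$.

\emph{Most leaders get all their links.} Suppose that at least $J/m$ leaders have fewer than $M$ followers. Then at least $J/m$ followers are unlinked, and at least $J/(2m)$ funnels of each of these two kinds are undamaged. An arc $(x,y)$ between live vertices of such funnels is closing only if $y\to x$ is stray, which by (b) excludes at most $m^{-8}b$ heads for each tail. So the number of wanted arcs is at least
$$\frac{Js}{4m}\cdot\frac{Jb}{4m}\ge\frac{N\rho n}{64m^{12}} .$$
If this situation lasted for the whole stage, the number of links would dominate a binomial random variable with mean $N\rho^{1/2}/(64m^{12})$. This mean is at least $2N$ by \eqref{eq:room} and at least $n^{1/6}$ by \eqref{eq:mass}, but there are fewer than $N$ links. By Chernoff bounds, with probability $1-e^{-n^c}$ fewer than $J/m$ leaders end up with fewer than $M$ followers. The same argument applies to helpers.

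\emph{The new system.} Hence there are $N'$ leaders that have all their links and for which none of the followers and helpers is damaged. For each of them take $b'$ live bowl vertices of its followers and $s'$ live stem vertices of its helpers. These sets form a funnel, because there are paths between them through the links and the leader.

Property (S1) follows from \eqref{eq:table}, since $4(K+1)\sigma\le R's'$ and $4(M+1)\tau\le R'b'/Q$. Every pair counted in (S2) is stray, and $2m^{-16}\rho\le(2m)^{-16}\rho'$ by \eqref{eq:mass}. Finally, (S3) follows from \eqref{eq:Xi}, since $9KR^2\rho\le R'^2\rho'$.
\end{proof}

We run through all stages twice, once in each direction.

\begin{lemma}\label{lem:keg}
For $d\in\{2,3\}$ there is a rule under which, after at most $(1+\eps^{1/3})n$ steps, a.a.s.\ the following holds. The digraph is acyclic and $\mu_p,\mu_q,\Phi\le\Lambda-2$. Both the digraph and its reverse contain $N_k$ disjoint funnels with bowls of size $b_k$ and stems of size $s_k$. If $d=2$, all weights are at most $(\ln n)^{1/4}$.
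\end{lemma}

\begin{proof}
Start as in Lemma~\ref{lem:start}, and then set $q:\equiv1$ and $p(u):=\min\{\sqrt{I(u)},\ell\}$. We have $\mu_p\le C\ln\ell$ and $\Phi\le C\ln\ell+\chi/\ell$, so $\mu_p,\mu_q,\Phi\le\Lambda/2$. With $Q=1$ we also have
\begin{equation}\label{eq:init}
p\le\ell,\qquad Q\,\Xi\le\Lambda\ell,\qquad q\le Q\ \text{ on all but $\eps n/\Lambda$ vertices}.
\end{equation}

We first show that \eqref{eq:init} and the funnels of Lemma~\ref{lem:start} give a system of level $0$. There are at most $Q\Xi n\le\Lambda\ell n$ pairs $v\to u$ with $q(v)\le Q$. Hence at most $2\Lambda^{-5}\eps n$ vertices with $q(v)\le Q$ have $O(v)>R_0s_0$. Similarly, at most $2\Lambda^{-5}\eps n$ vertices have $I_q(u)>R_0b_0/Q$. So at most $2\eps n/\Lambda$ vertices violate (S1), and at least half of the $c_0\eps^3n$ funnels can be trimmed to funnels with sizes $b_0,s_0$ that satisfy (S1).

Choose $N_0$ of these at random. Two given funnels are both chosen with probability at most $C\Lambda^{-20}$, so the expected number of pairs counted in (S2) is at most $C\Lambda^{-19}\ell n\le m_0^{-16}\rho_0n$. We fix a choice that achieves this bound. Property (S3) holds since $\Lambda\ell\le R_0^2\rho_0$.

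Now apply Lemma~\ref{lem:stage} for $i=0,\dots,k-1$. By \eqref{eq:mass} this takes at most $3n\rho_0^{-1/2}\le\eps^{1/3}n/2$ steps. By \eqref{eq:kappa}, the links increase $\mu_p$ and $\Phi$ by at most $1$ in total. By \eqref{eq:drift} and \eqref{eq:azuma}, the default arcs a.a.s.\ increase $\Phi$ by at most $C\Lambda^6\eps^{1/3}+o(1)\le1$. So $\mu_p,\mu_q,\Phi\le\Lambda$ throughout, and in view of \eqref{eq:pstar}, Lemma~\ref{lem:default} applies throughout. Thus a.a.s.\ we obtain a system of level $k$ without adding a closing arc. The numbers $5K_iN_iR_is_i$ at least halve in each stage and start below $C\Lambda^{-4}\eps n$, so $p$ is changed at no more than $\eps n/\Lambda$ vertices.

Next reverse all arcs and exchange $p$ and $q$. With bowls and stems exchanged, the funnels of Lemma~\ref{lem:start} are funnels of the reversed digraph. Now $p\equiv1$, so $\Xi=\Phi\le\Lambda$, and $q\le\ell$ on all but $\eps n/\Lambda$ vertices. Hence \eqref{eq:init} holds with $Q=\ell$, and we can repeat the construction. Adding arcs does not destroy the funnels built in the first round, and at the end $\mu_p,\mu_q,\Phi\le\Lambda/2+4$.
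\end{proof}

We call the two families of Lemma~\ref{lem:keg} the \emph{forward} and the \emph{backward} funnels. In the original orientation, every stem vertex of a backward funnel reaches every vertex of its bowl. We are now ready to prove the main result.

\begin{proof}[Proof (of Theorem~\ref{thm:two})]
Let $d=2$. If $t-1$ is small enough, we can choose a large even $\ell$ with $2\eps^{1/3}\le t-1\le3\eps^{1/3}$. We follow Lemma~\ref{lem:keg} and then take the default choice until step $\lfloor tn\rfloor$.

We first address (i). By \eqref{eq:drift} and \eqref{eq:azuma}, the additional steps a.a.s.\ increase $\Phi$ by at most $C\Lambda^6\eps^{1/3}+o(1)\le1$. So the digraph stays acyclic by Lemma~\ref{lem:default}. Since $\chi\le\Lambda\sqrt{\ln n}$, Lemma~\ref{lem:small} gives the rest of (i).

Let $U$ and $U'$ be the unions of the forward and the backward bowls. By \eqref{eq:mass}, both have size at least $\eps^2n$. Let $W$ be the set of vertices of $U$ that have an in-neighbor in $U'$. While $|W|\le\eps^2n/2$, with probability at least $\eps^8/4$ both offers lead from $U'$ to $U\setminus W$, and then $W$ grows whichever is taken. There are at least $\eps^{1/3}n/2$ additional steps, so a.a.s.\ $|W|\ge\eps^9n$ at step $\lfloor tn\rfloor$. We fix $W$ at this step. For each $w\in W$ we also fix the forward funnel that contains $w$ in its bowl, and a backward funnel whose bowl contains an in-neighbor of $w$.

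For (ii) we always take the first offer from now on, and we split the next $\lceil n/(\ln n)^{1/7}\rceil$ steps into two halves. Define an auxiliary digraph on the forward funnels, with an arc $(F,G)$ for each arc of the first half that leads from the stem of $F$ to the bowl of $G$. Its arcs are independent and uniformly distributed. Their expected number is at least
$$\frac{n}{3(\ln n)^{1/7}}\cdot\frac{N_k^2b_ks_k}{n^2}\ge\frac{\eps^2s_k}{3(\ln n)^{1/7}}\,N_k\gg N_k ,$$
because $s_k\ge(\ln n)^{1/6}$. By Chernoff bounds and Theorem~\ref{thm:classical}, a.a.s.\ the auxiliary digraph has a strong component that contains $(1-o(1))N_k$ funnels. Call these funnels \emph{good}. Every bowl vertex of a good forward funnel reaches every stem vertex of every good forward funnel. Applying the same argument to the reversed digraph, we find $(1-o(1))N_k$ good backward funnels, all of whose stem vertices reach all of their bowl vertices.

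By symmetry, each funnel is good with probability $1-o(1)$. So by Markov's inequality, a.a.s.\ both funnels fixed for $w$ are good for at least half of the vertices $w\in W$.

The good stems of each kind contain at least $N_k/2\ge n/\ln n$ vertices. Hence the second half a.a.s.\ adds an arc $(x,y)$ from a good forward stem to a good backward stem. Every $w\in W$ with two good funnels then satisfies $w\to x\to y\to w$. All these vertices lie in the strong component of $x$, which proves (ii) with $\delta:=\eps^9/2$.
\end{proof}

For Theorem~\ref{thm:single} we need one more lemma. It uses the additional choices to attach almost all vertices to a given bowl.

\begin{lemma}\label{lem:attach}
Let $d=3$. For all constants $A\ge1$ and $0<\alpha,\gamma<1$ there are constants $r$ and $A'$ with the following property. Suppose that the digraph is acyclic, $\mu_p,\mu_q,\Phi\le A$, and $B$ is a set of at least $\alpha n$ vertices. With $r$ choices, and without changing the weights, we can a.a.s.\ reach within $n$ steps an acyclic digraph with $\Phi\le A'$ in which at least $(1-\gamma)n$ vertices have an arc into $B$.
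\end{lemma}

\begin{proof}
Choose $P$ with $5A/\sqrt P\le\min\{\gamma/8,\alpha/2\}$. Call a vertex \emph{light} if initially $p$ and $q$ are at most $P$ there, and $I_q$ and $O_p$ are at most $P^2$. By Markov's inequality, all but $4An/\sqrt P$ vertices are light. Let $Y\subseteq B$ consist of $\lfloor n/P^4\rfloor$ light vertices, and let $Z$ be the union of their initial out-sets. Each of these out-sets contains at most $P^3$ light vertices. So the set $X$ of light vertices outside $Z$ has size at least $(1-\gamma/8)n$.

Call $y\in Y$ \emph{intact} as long as no new arc has its tail in $\Out(y)$, and call $x\in X$ \emph{overloaded} once $I_q(x)>2P^2$. An arc $(x,y)\in X\times Y$ is \emph{wanted} if $y$ is intact and $x$ is neither overloaded nor the tail of a wanted arc taken earlier. For $\lfloor(1-\gamma/2)n\rfloor$ steps we take a wanted arc if there is one among the first $r-40$ offers, and the default choice otherwise.

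A wanted arc $(x,y)$ has $x\notin Z$ and $\Out(y)\subseteq Z$. Hence it is not closing, it leaves all intact vertices intact, and it does not change $I_q$ on $X$. It increases $n\Phi$ by at most $2P^4$. Put $A':=A+2P^4+1$, and consider the process as long as
\begin{equation}\label{eq:attach}
\Phi\le A',\quad\text{at most $\gamma n/8$ vertices are overloaded},\quad\text{and half of $Y$ is intact}.
\end{equation}
Then at least a $\gamma/(9P^4)$ fraction of all arcs is wanted. So a step uses the default choice with probability at most $\zeta:=(1-\gamma/(9P^4))^{r-40}$. This event is independent of the default offers, so \eqref{eq:rate} and \eqref{eq:drift} gain a factor $\zeta$.

By \eqref{eq:azuma}, default arcs a.a.s.\ increase $n\Phi$ by at most $C\zeta A^4A'^2n+o(n)$, and every overloaded vertex accounts for at least $P$ of this increase. By \eqref{eq:rate}, an intact vertex $y$ ceases to be intact in a given step with probability at most $C\zeta A^4O_p(y)/n\le C\zeta A^4P^2/n$. A default arc with tail $x$ affects at most $PI_q(x)\le Pn^{1/10}$ vertices of $Y$. By the Azuma--Hoeffding inequality, a.a.s.\ at most $C\zeta A^4P^2|Y|+o(n)$ vertices cease to be intact.

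We choose $r$ so large that $\zeta$ is sufficiently small in terms of $A$, $P$ and $\gamma$. Then a.a.s.\ \eqref{eq:attach} never fails, the digraph stays acyclic by Lemma~\ref{lem:default}, and at most $\gamma n/4$ steps use the default choice. Each of the other steps gives a new vertex an arc into $B$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:single})]
Let $d=3$, fix a large $\ell$, and follow Lemma~\ref{lem:keg}. Since $N_k<m_0^{10}$, the bounds \eqref{eq:mass} give $b_k=\Omega(n)$ and $s_k=\Omega(n^{3/5})$. Pick a forward funnel $(B,S)$ and a backward funnel $(B',S')$. Apply Lemma~\ref{lem:attach} with $\gamma/2$ to $B$, and then to $B'$ in the reversed digraph with $p$ and $q$ exchanged. Both applications need only a constant number of choices. Afterwards a.a.s.\ the digraph is acyclic, $\mu_p,\mu_q,\Phi=O(1)$, and there is a set $W$ of at least $(1-\gamma)n$ vertices that have both an arc into $B$ and an arc from $B'$.

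Now we take the default choice until the first offer is an arc $(x,y)\in S\times S'$, and then we take this arc. In each step this happens with probability $\Omega(n^{-4/5})$, so a.a.s.\ it happens within $n^{9/10}$ steps, at some step $T\le4n$. By \eqref{eq:drift} and \eqref{eq:azuma}, a.a.s.\ $\Phi$ grows by only $o(1)$ in the meantime. So $D(T-1)$ is acyclic by Lemma~\ref{lem:default}, which is (i).

Every $w\in W$ reaches $x$ through $B$ and is reached from $y$ through $B'$. In $D(T)$, all of $W$ therefore lies in the strong component of $x$, which is (ii).
\end{proof}

\end{document}
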